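# Graphon particle systems with frozen disorder: Uniform-in-time concentration without dissipativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider graphon particle systems whose mean-field interaction is supplemented by frozen, non-reciprocal random couplings of variance $1/n$. Their limit is a non-Markovian equation driven by a self-consistent Gaussian field. We prove that the empirical measure concentrates exponentially around the attractor of this equation, uniformly in time and in the initial state, which may depend on the couplings. The drift is only required to be confining, and no convexity, smallness or stability is assumed. We also prove that the macroscopic state determines the microscopic one, so that there is no spin-glass phase at any positive noise level.

## 1. Introduction

This paper is about the long time behavior of heterogeneous particle systems whose interaction has a mean-field part and a frozen random part. For $i=1,\dots,n$ let $u_i=i/n$, and consider the $\mathbb R^d$-valued diffusions

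$$dX_i=\Big(f(X_i)+\frac1n\sum_{j=1}^nG(u_i,u_j)\,b(X_i,X_j)+\sum_{j=1}^nJ_{ij}\,\phi(X_j)\Big)dt+\sigma\,dB_i. \tag{1.1}$$

Here $G$ is a graphon and the $B_i$ are independent Brownian motions. The couplings $J_{ij}$ are independent, centered, have variance $V(u_i,u_j)/n$, and are drawn once and for all. For $V=0$ this is the graphon particle system of [2, 4, 5]. For $G=0$ it covers noisy random neural networks [19, 20], networks of bistable units [21], and soft-spin versions of the asymmetric spin glass [12, 18].

The random couplings do not average out. The expected limit for a particle with label $u$ is

$$d\bar X_u=\Big(f(\bar X_u)+\int_0^1\!\!\int G(u,u')\,b(\bar X_u,x)\,\mu_{u',t}(dx)\,du'+h_u(t)\Big)dt+\sigma\,dB, \tag{1.2}$$

where $\mu_{u,t}$ is the law of $\bar X_u(t)$, and $h_u$ is a centered Gaussian process, independent of $B$, with

$$\mathbb E\big[h_u(t)h_u(t')^{\mathsf T}\big]=\int_0^1V(u,u')\,\mathbb E\big[\phi(\bar X_{u'}(t))\,\phi(\bar X_{u'}(t'))^{\mathsf T}\big]\,du'. \tag{1.3}$$

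Physicists call (1.2)–(1.3) dynamical mean-field theory.

For $V=0$, concentration bounds were obtained by Bayraktar and Wu [5], extending Bolley, Guillin and Villani [8], and were developed further in [3]. On the infinite horizon, [5] assumes dissipativity and leaves the non-dissipative regime open. As long as $V=0$ there is a soft substitute for contraction. The limit is a semiflow and finite-time estimates are uniform in the initial state, so they can be restarted.

For $V\ne0$ this argument breaks down. Limits of the form (1.2) were established by Ben Arous and Guionnet [7, 16] and, with spatial structure, by Cabana and Touboul [10]. Non-Gaussian couplings are treated in [14] and rates in [1]. These theorems concern bounded time intervals and initial data independent of $J$. They cannot be restarted, because the state at a positive time is correlated with $J$ and the limit is not Markovian. Nor can one expect contraction: for large $V$ the dynamics is predicted to be chaotic [19, 20] and to have exponentially many equilibria [23]. Stationary predictions therefore take for granted that (1.2) still describes the finite system at late times (see e.g. [11]). For gradient descent on random data the analogous question is stated as open in [17].

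We prove that the description is valid at all late times. Theorem 2.1 states that from every initial state, after a time independent of $n$, the empirical measure of paths is close to an entire solution of (1.2)–(1.3), except with probability $e^{-Kn}$. Theorem 2.2 states that two copies of the system in the same macroscopic state also agree particle by particle in law. Corollary 2.1 deduces that spin-glass freezing is absent, as predicted for asymmetric couplings in [12, 18].

The proof splits the field $J\phi(X)$ into its average over the noise and a thermal fluctuation, and has four steps.

1. The thermal fluctuation is Gaussian, whatever the initial state (Proposition 3.3).
2. This fluctuation stays bounded although noise is injected constantly. This forces the averaged dynamics to forget perturbations exponentially fast (Proposition 3.1).
3. The averaged field has finite entropy relative to a Gaussian law on the whole time axis. With the previous step, this makes it recurrent (Proposition 3.5).
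4. At a recurrence, the future of the averaged field predicts its past. This prediction uses up all the available entropy, so the field is Gaussian (Proposition 3.4).

Several ingredients are borrowed. The annealed estimate in Lemma 3.3 follows [7], with the row-wise Lindeberg argument of [14], and Lemma 3.1 is the reflection coupling of [15]. Step 2 is a non-stationary form of the stability criterion of [20], and its passage from summability to exponential decay is in the spirit of [13]. Step 4 is modeled on first moment counts of equilibria [6, 23]. The iteration in the proof of Theorem 2.2 resembles that of [9].

### 1.1. Organization

Section 2 contains the assumptions and results, and Section 3 the proofs. Three auxiliary lemmas are proved in Appendices A and B.

### 1.2. Notation

Let $I=[0,1]$. For $x\in(\mathbb R^D)^n$ put $\|x\|^2=\frac1n\sum_i|x_i|^2$ and $(Jx)_i=\sum_jJ_{ij}x_j$. Functions act on such vectors coordinatewise. The norm $|\cdot|$ of a matrix is the Frobenius norm, and $H(\cdot\mid\cdot)$ is relative entropy. Constants $C,c>0$ may change from line to line and never depend on $n$.

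A *kernel* is a bounded continuous matrix function $\Sigma_u(t,t')$ that is a covariance function for each $u\in I$. We write $\Sigma\preceq\Sigma'$ if $\Sigma'-\Sigma$ is a kernel, and $\mathcal I$ for the white noise covariance $\delta(t-t')\,\mathrm{Id}$. For deterministic $\gamma_t\ge0$, the notation $w\sim N(\Sigma_u+\gamma\mathcal I)$ means that $w$ has the increments of $\int g\,dt+\int\sqrt\gamma\,dB$, where $g$ is centered Gaussian with covariance $\Sigma_u$ and $B$ is an independent Brownian motion.

## 2. Model, assumptions, results

**Standing Assumptions:**

- $\sigma>0$. The functions $f,b,\phi$ are $\mathbb R^d$-valued and $C^1$ with bounded derivatives, and $b,\phi$ are bounded.
- For some $K_f,c_0>0$ and all $x,x'$, we have $(x-x')\cdot(f(x)-f(x'))\le K_f-c_0|x-x'|^2$.
- $I$ splits into finitely many intervals such that $G$ and $V\ge0$ are uniformly continuous on each product of two of them. We regard $I$ as the disjoint union of their closures, so that $I$ is compact and $G,V$ are continuous.
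- The $J_{ij}$ are independent of each other and of the noise, $\mathbb EJ_{ij}=0$, $\mathbb EJ_{ij}^2=V(u_i,u_j)/n$, and the variables $\sqrt nJ_{ij}$ are uniformly sub-Gaussian.

For instance, $f$ may be $-x$ plus any bounded $C^1$ function with bounded derivative. Nothing is assumed about the sizes of $G$, $V$ and $\sigma$.

We write $\mathbb P_x,\mathbb E_x$ for probability and expectation over the noise, with $J$ fixed and $X(0)=x$. A property of $J$ holds *with exponentially high probability* (w.e.h.p.) if, for some $K>0$ and all large $n$, its probability is at least $1-e^{-Kn}$.

**Proposition 2.1.** *There is $K_0$ such that $\|J\|_{\rm op}\le K_0$ w.e.h.p. On this event (1.1) is well posed, and for each $R$ there is $R'\ge R$ such that $\mathbb E_x\|X(t)\|^2\le R'^2$ and $\mathbb P_x(\|X(t)\|>R')\le e^{-n}$ for all $\|x\|\le R$ and $t\ge0$.*

*Proof.* A matrix with independent centered uniformly sub-Gaussian entries has norm at most $C\sqrt n$ with probability at least $1-2e^{-n}$ [22, Theorem 4.4.5]. On this event the drift of (1.1) is Lipschitz uniformly in $n$, and its inner product with $X$ is at most $Cn-\frac{c_0}2|X|^2$. Itô's formula gives $\sup_t\mathbb E_xe^{\kappa|X(t)|^2}\le e^{Cn}$ for small $\kappa>0$. Both bounds follow. ∎

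An *entire solution* is a measure $du\,\mu_u(d\omega)$ on $I\times C(\mathbb R;\mathbb R^d)$ with the following property. If the drift in (1.2) and the covariance (1.3) are computed from $(\mu_u)$, then for almost every $u$ the law of the solution of (1.2) started from $0$ at time $s$ converges to $\mu_u$ as $s\to-\infty$. The *attractor* $\mathcal A$ is the set of entire solutions, and $\mathcal A_L$ is the set of their restrictions to $[0,L]$. Let

$$\nu^n_{t,L}=\frac1n\sum_{i=1}^n\delta_{(u_i,\,X_i(t+\cdot))}\in\mathcal P\big(I\times C([0,L];\mathbb R^d)\big),$$

and let $W_1$ be the Wasserstein distance for the cost $|u-u'|+\sup_r|\omega_r-\omega'_r|$.

**Theorem 2.1.** *Fix $\varepsilon,L,R>0$. There exist $T_0,K\in(0,\infty)$ such that, w.e.h.p.,*

$$\sup_{\|x\|\le R}\ \sup_{t\ge T_0}\ \mathbb P_x\big(W_1(\nu^n_{t,L},\mathcal A_L)>\varepsilon\big)\le e^{-Kn}. \tag{2.1}$$

*Moreover, for each fixed $T\ge T_0$, w.e.h.p., $\sup_{\|x\|\le R}W_1(\mathbb E_x\nu^n_{T,L},\mathcal A_L)\le\varepsilon$.*

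**Remark 2.1.** The supremum over $x$ is taken after $J$ is drawn. The system may be started, for example, at an equilibrium of the noiseless dynamics. Letting $t\to\infty$ shows that (2.1) also holds for the stationary process. A union bound gives a pathwise estimate up to time $e^{Kn/2}$.

The attractor may contain several phases. The next result says that none of them splits into distinct microscopic states.

**Theorem 2.2.** *Fix $\varepsilon,R>0$ and a bounded Lipschitz function $\psi$ on $\mathbb R^d$. There exist $\varepsilon_0,L>0$ such that for each $T\ge L$, w.e.h.p., for all $\|x\|,\|x'\|\le R$,*

$$W_1\big(\mathbb E_x\nu^n_{T-L,2L},\ \mathbb E_{x'}\nu^n_{T-L,2L}\big)\le\varepsilon_0\quad\Longrightarrow\quad\big\|\mathbb E_x\psi(X(T))-\mathbb E_{x'}\psi(X(T))\big\|\le\varepsilon.$$

**Corollary 2.1.** *Fix $\varepsilon,R,\psi$ as above. In each of the following cases there is $T_0$ such that, w.e.h.p., the stated bound holds for all $t\ge T_0$ and $\|x\|,\|x'\|\le R$.*

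*(i) If $\mathcal A$ is a single measure, then $\|\mathbb E_x\psi(X(t))-\mathbb E_{x'}\psi(X(t))\|\le\varepsilon$.*

*(ii) If $b=0$ and $f,\phi,\psi$ are odd, then $\|\mathbb E_x\psi(X(t))\|\le\varepsilon$.*

The square of the norm in (ii) is the Edwards–Anderson order parameter. Thus it vanishes in the limit for every $V$ and every $\sigma>0$, uniformly in time.

*Proof.* Take $\varepsilon_0,L$ from Theorem 2.2 for $\varepsilon/2$ and radius $R'$. By Theorem 2.1, for a large $T$ all the measures $\mathbb E_x\nu^n_{T-L,2L}$ with $\|x\|\le R'$ are within $\varepsilon_0/2$ of $\mathcal A_{2L}$. In case (i), Theorem 2.2 then applies to every pair $x,x'$. In case (ii), every entire solution is invariant under $\omega\mapsto-\omega$, and the process started from $-x$ has the law of $-X$. So Theorem 2.2 applies to the pair $x,-x$. This proves the bounds at time $T$. For $t>T$, use the Markov property at time $t-T$ and Proposition 2.1. ∎

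**Remark 2.2.** The proof uses compactness and gives no explicit dependence of $T_0$ and $K$ on $\varepsilon$. It therefore does not replace the explicit bounds of [5] in the dissipative regime. Whether $\mathcal A$ is a single point is a question about the limit equation alone, which we do not address. In general it is not, since McKean–Vlasov phase transitions are included. We also use that the random part of the interaction does not depend on the state of the receiving particle.

## 3. Proofs

Section 3.1 concerns the limit dynamics, and Section 3.2 isolates the only property of $J$ that we use besides its norm. Section 3.3 analyzes the thermal and averaged fields. Section 3.4 completes the proofs.

### 3.1. Properties of the limiting system

Let $U$ be uniform on $I$ and put $\sigma_0=\sigma/\sqrt2$. For a bounded process $\alpha$ on the same probability space, define

$$\langle\alpha\rangle_u(t,t')=\mathbb E\big[V(u,U)\,\alpha_t\alpha_{t'}^{\mathsf T}\big].$$

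If $\alpha'$ is the conditional expectation of $\alpha$ given a $\sigma$-field for which $U$ is measurable, then

$$\langle\alpha\rangle=\langle\alpha'\rangle+\langle\alpha-\alpha'\rangle. \tag{3.1}$$

A *drift* is a function $F_t(u,x)=f(x)+\mathbb E[G(u,U)b(x,Y_t)]$, where $Y$ is a continuous process. We say that $X$ is *driven by $y$ from $(s,x)$* if

$$X_t=x+\int_s^tF_r(U,X_r)\,dr+y_t-y_s.$$

The next two lemmas are proved in Appendix A.

**Lemma 3.1.** *There are $C,c_1>0$, independent of the drift, such that the following hold.*

*(i) Fix the label, a continuous path $z$, and $t\ge s$. The solutions driven by $z+\sigma_0B$ from $(s,x)$ and $(s,x')$ can be coupled so that $\mathbb E\sup_{[t,t+L]}|X-X'|\le Ce^{CL}e^{-c_1(t-s)}|x-x'|$.*

*(ii) Let $dz=g\,dt+\eta\,dB'$, where $\sup_t\mathbb E|g_t|^2<\infty$ and $\eta$ is deterministic and bounded. Let $B$ be independent of $(U,z)$. The solution driven by $z+\sigma_0B$ from $(s,0)$ has second moments bounded uniformly in $s$ and $t$. Its conditional law given $(U,z)$ converges as $s\to-\infty$.*

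A process with this limiting conditional law is said to be *driven from $-\infty$*.

**Lemma 3.2.** *Let $X^k$ be driven by $z^k+w^k$ from time $-t_k\to-\infty$, with drift $F^k$. Assume that $U$, $z^k$ and the starting point are $\mathcal G^k$-measurable, and that $w^k\sim N(\Sigma^k_U+\sigma^2\mathcal I)$ given $\mathcal G^k$. Assume that $\Sigma^k$ and the second moments of $\dot z^k_t$ and $X^k_t$ are uniformly bounded, and that $F^k\to F$ and $\Sigma^k\to\Sigma$ locally uniformly.*

*For $\Phi$ bounded and Lipschitz on $C([-L,L];\mathbb R^d)$, let $M^T\Phi(u,z)$ be the expectation of $\Phi$ for the solution with drift $F$ and label $u$ driven by $z+w$ from $(-T,0)$, where $w\sim N(\Sigma_u+\sigma^2\mathcal I)$. Then $M^T\Phi$ is bounded and continuous, and*

$$\lim_{T\to\infty}\limsup_{k\to\infty}\ \mathbb E\big|\mathbb E[\Phi(X^k)\mid\mathcal G^k]-M^T\Phi(U,z^k)\big|=0.$$

*Hence, if $(U,z^k)\to(U,z)$ in law, then $X^k$ and $\mathbb E[\Phi(X^k)\mid\mathcal G^k]$ converge jointly with it to $X$ and $\mathbb E[\Phi(X)\mid U,z]$, where $X$ is driven by $z+w$ from $-\infty$.*

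The following proposition is the source of all stability in the paper. It says that a self-consistent Gaussian fluctuation dies out unless it is fed by noise.

**Proposition 3.1.** *Let the time set be $[0,\infty)$ or $\mathbb R$, and let $0\le\eta_t\le\sigma_0$ be deterministic. Let $U$, a path $a$ with $\sup_t\mathbb E|\dot a_t|^2<\infty$, and a starting point $x$ be $\mathcal G$-measurable. Given $\mathcal G$, let*

$$w'\sim N(\Sigma'_U+\eta^2\mathcal I),\qquad w''\sim N\big(\Sigma''_U+(\sigma^2-\eta^2)\mathcal I\big)$$

*be independent. Let $X$ be driven by $a+w'+w''$ from $(0,x)$, respectively from $-\infty$. Put $v=\phi(X)$, $v'=\mathbb E[v\mid\mathcal G,w']$ and $\bar v=\mathbb E[v\mid\mathcal G]$. If*

$$\Sigma'=\langle v'-\bar v\rangle,\qquad\Sigma''=\langle v-v'\rangle, \tag{3.2}$$

*then, with $C,c>0$ depending only on the data of the model,*

$$\mathbb E|v'_t-\bar v_t|^2\le C\int_{r\le t}e^{-c(t-r)}\eta_r^2\,dr.$$

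*Proof.* **Step 1 (Two Gaussian inequalities).** Let $\Pi(t,r)$ be the Jacobian of the flow from time $r$ to time $t$, and put

$$\chi(t,r)=\mathbf 1_{r\le t}\,\mathbb E[\nabla\phi(X_t)\Pi(t,r)\mid\mathcal G,w'].$$

If $\int k$ is added to $w'$, the first order change of $v'_t$ is $\int\chi(t,r)k_r\,dr$. The process $w''$ contains an independent summand $\sigma_0B$. Conditioning on the rest of the driving path and on $X_r$, Lemma 3.1(i) gives

$$|\chi(t,r)|\le Ce^{-c_1(t-r)}. \tag{3.3}$$

Define a map $\mathcal L$, which preserves the order $\preceq$, by

$$(\mathcal LD)_u(t,t')=\mathbb E\Big[V(u,U)\iint\chi(t,r)\,D_U(r,r')\,\chi(t',r')^{\mathsf T}dr\,dr'\Big].$$

A Lipschitz function $Y$ of a Gaussian vector with covariance $D$ satisfies

$$(\mathbb E\nabla Y)^{\mathsf T}D\,(\mathbb E\nabla Y)\le\operatorname{Var}Y\le\mathbb E\big[\nabla Y^{\mathsf T}D\,\nabla Y\big].$$

The left side is the projection on the first chaos, and the right side is Poincaré's inequality. Apply the left inequality to linear combinations of the $v_t$ as functions of $w''$. Apply the right inequality to linear combinations of the $v'_t$ as functions of $w'$. By (3.2) and $\sigma^2-\eta^2\ge\sigma_0^2$,

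$$\Sigma''\succeq\mathcal L(\Sigma''+\sigma_0^2\mathcal I),\qquad\Sigma'\preceq\mathcal L(\Sigma'+\eta^2\mathcal I). \tag{3.4}$$

On $\mathbb R$, we write the Gaussian inequalities for the solution started from $(s,0)$ and let $s\to-\infty$. The responses $\chi(t,r)$ converge boundedly, because each is the conditional mean of a bounded continuous function of $X_r$. So (3.3) and (3.4) hold in this case too.

**Step 2 (Summability).** Let $(U_j,\chi_j)_{j\ge1}$ be independent copies of $(U,\chi)$, and let $U_0=u$. With $\circ$ denoting composition of integral kernels, put

$$S_k=\prod_{j=1}^k\sqrt{V(U_{j-1},U_j)}\ \ \chi_1\circ\dots\circ\chi_k,\qquad p_k(t,r)=\sup_u\big(\mathbb E_u|S_k(t,r)|^2\big)^{1/2}.$$

Then $(\mathcal L^kD)_u(t,t')=\mathbb E_u\iint S_k(t,r)D_{U_k}(r,r')S_k(t',r')^{\mathsf T}dr\,dr'$. Minkowski's inequality and independence give $p_{k+j}\le p_k\circ p_j$.

Iterating the first inequality in (3.4) yields $\sigma_0^2\sum_{k\ge1}\mathcal L^k\mathcal I\preceq\Sigma''$. Since $\phi$ is bounded, so is $\Sigma''$. Hence $\sum_k\int\mathbb E_u|S_k(t,r)|^2dr\le C$ for all $u,t$. Splitting off the first factor of $S_k$ and using (3.3), we have for $k\ge2$

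$$p_k(t,r)^2\le C\int_{r'\le t}e^{-c_1(t-r')}\int_I\mathbb E_{u'}|S_{k-1}(r',r)|^2\,du'\,dr'.$$

Therefore

$$\sup_t\sum_{k\ge1}\int p_k(t,r)^2\,dr\le C. \tag{3.5}$$

**Step 3 (Exponential decay).** Let $m_k(t)=\int p_k(t,r)\,dr$ and $m_k=\sup_tm_k(t)$. By (3.3),

$$\int e^{c_1(t-r)/2}p_k(t,r)\,dr\le C_1^k. \tag{3.6}$$

So for $C_2$ large, the region $t-r>C_2k$ contributes at most $4^{-k}$ to $m_k(t)$. By Cauchy–Schwarz, $m_k(t)>1/2$ then implies $\int p_k(t,r)^2dr\ge1/(16C_2k)$.

The harmonic series diverges. So (3.5) gives a constant $k_0$ such that, for every $t$, some $k\le k_0$ has $m_k(t)\le1/2$. Since $m_j(t)\le m_k(t)\,m_{j-k}$, we obtain $m_j\le\frac12\max_{1\le k\le k_0}m_{j-k}$ for $j>k_0$. Hence $m_j\le C2^{-j/k_0}$.

Hölder's inequality between this bound and (3.6) gives $\sum_k\int e^{c(t-r)}p_k(t,r)\,dr\le C$ for small $c>0$. Using $p_{k+1}\le p_k\circ p_1$, we conclude that $\sum_kp_k(t,r)\le Ce^{-c(t-r)}$.

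**Step 4 (Conclusion).** Iterating the second inequality in (3.4) gives $\Sigma'\preceq\sum_{k\le j}\mathcal L^k(\eta^2\mathcal I)+\mathcal L^j\Sigma'$. The last term is $O(m_j^2)$, so

$$\operatorname{tr}\Sigma'_u(t,t)\le C\int_{r\le t}e^{-2c(t-r)}\eta_r^2\,dr.$$

One more application of Poincaré's inequality to $v'_t$, together with (3.3), gives the result. ∎

### 3.2. Exponential estimates

A *test* consists of dimensions $D_1,\dots,D_m$ with sum $D$, numbers $s_k>0$, bounded continuous functions $\Theta_k:I\times\mathbb R^{D_1+\dots+D_{k-1}}\to\mathbb R^{D_k}$, and a bounded continuous function $\Phi$ on $I\times\mathbb R^D$. It defines the recursion

$$v_i^k=\Theta_k(u_i,y_i^1,\dots,y_i^{k-1}),\qquad y^k=Jv^k+s_k\xi^k, \tag{3.7}$$

where the $\xi^k$ are independent standard Gaussian vectors. Let $\pi^n$ be the empirical measure of the pairs $(u_i,y_i)$. For a law $\pi$ on $I\times\mathbb R^D$, let $Q^\pi_u$ be the centered Gaussian law with covariance $\int V(u,u')\,vv^{\mathsf T}\pi(du'dy)+\operatorname{diag}(s_k^2)$, where $v=(\Theta_k(u',y))_k$. Put

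$$\Lambda(\pi)=\int\Big(\Phi(u,y)-\log\int e^{\Phi(u,\cdot)}dQ^\pi_u\Big)\pi(du\,dy).$$

**Lemma 3.3.** *For every test, $\limsup_n\frac1n\log\mathbb E\,e^{n\Lambda(\pi^n)}\le0$, where the expectation is over $J$ and the noise.*

The proof is in Appendix B. Fix a countable family of tests with rational $s_k$ that is dense for bounded, locally uniform convergence of the $\Theta_k$ and $\Phi$. Call a sequence of matrices $J_n$, indexed by a subsequence of the integers, *regular* if $\|J_n\|_{\rm op}\le K_0$ and

$$\limsup_n\tfrac1n\log\mathbb E\big[e^{n\Lambda(\pi^n)}\mid J=J_n\big]\le0$$

for every test in the family. Lemma 3.3, Markov's inequality and a diagonal argument give:

$$\text{if }E_n\subset\{\|J\|_{\rm op}\le K_0\}\text{ and }\limsup_n\tfrac1n\log\mathbb P(J\in E_n)=0,\text{ then some regular sequence has }J_n\in E_n. \tag{3.8}$$

**Limit laws.** Fix a regular sequence and initial states with $\|x^n\|\le R$. From now on only the noise is random. An *array* is a sequence, indexed by $n$, of random vectors or paths with $n$ coordinates. For an array $\alpha$ put $\|\alpha\|_*^2=\limsup_n\mathbb E\|\alpha\|^2$.

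Choose an index $\iota$ uniformly at random. Along a subsequence, the joint law of $u_\iota$ and the $\iota$-th coordinates of countably many arrays converges. Solutions and driving paths converge in path space. Other processes are taken at rational times and extended by $L^2$-continuity. We call the limit $\mathbf P$ a *limit law*, write $U$ for the label, and keep the names of the arrays. Further arrays can be added by passing to a further subsequence.

We have $\mathbf E|\alpha|^2\le\|\alpha\|_*^2$, with equality for bounded arrays, and $\|J\alpha\|_*\le K_0\|\alpha\|_*$. On bounded time intervals, every array used below is a Lipschitz function of the Gaussian noise, with a constant independent of $n$. By the Gaussian Poincaré inequality, the empirical measures therefore converge in probability to $\mathbf P$.

**Proposition 3.2.** *Let $Z$ be a bounded $\mathcal F_0$-measurable array, and let $\zeta=Z+\xi$ with $\xi$ an independent standard Gaussian array. On $[0,T]$ let $y_0=0$ and $dy=g\,dt+\eta_t\,dB$. Here $B$ is an $(\mathcal F_t)$-Brownian motion, $g$ is adapted with $\sup_{n,t}\mathbb E\|g_t\|^2<\infty$, and $\eta$ is deterministic, piecewise continuous and bounded away from $0$. Let $\hat v_t=\Theta_t(u,\zeta,y)$, where $\Theta$ is bounded, continuous and depends on $y$ only up to time $t$.*

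*Let $Q$ be the law under which $U$ is uniform and, given $U$, the variable $\zeta$ is standard Gaussian and $y\sim N(\langle\hat v\rangle_U+\eta^2\mathcal I)$ is independent of it. Then*

$$H\big(\mathrm{Law}_{\mathbf P}(U,\zeta,y)\mid Q\big)\le\frac12\mathbf E|Z|^2+\frac12\int_0^T\eta_t^{-2}\|g_t-J\hat v_t\|_*^2\,dt. \tag{3.9}$$

*Proof.* Take a grid such that $\int\eta^2$ is rational on each cell, discarding the last cell if necessary. Suppose first that $\Theta$ is constant in time on each cell and depends only on $u$, $\zeta$ and the earlier increments of $y$.

In the reference system $\zeta=\xi$, $dy=J\hat v\,dt+\eta\,dB$, the vector $\zeta$ and the increments of $y$ follow a recursion (3.7) with $\Theta_1=0$ and $s_1=1$. Suppose also that this recursion, with a function $\Phi$, belongs to the countable family. By Girsanov's theorem and convexity, the entropy of the actual law of $(\zeta,y)$ relative to the reference law is at most

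$$\frac n2\,\mathbb E\|Z\|^2+\frac n2\int_0^T\eta_t^{-2}\,\mathbb E\|g_t-J\hat v_t\|^2dt.$$

By the entropy inequality and regularity, $\limsup_n\mathbb E\Lambda(\pi^n)$ is at most the right side of (3.9). Now $\pi^n$ converges in probability to its limit $\pi$, and $\Lambda$ is bounded and continuous. Also $\Lambda(\pi)\ge\int\Phi\,d\pi-\log\int e^\Phi dQ$ by Jensen's inequality. Taking the supremum over $\Phi$ proves (3.9) for the grid increments.

A general $\hat v$ is a limit in $L^2(dt\otimes\mathbf P)$ of processes of this special form. The right side of (3.9) converges along such an approximation because $\|J\|_{\rm op}\le K_0$. The left side is lower semicontinuous under weak convergence of both arguments. ∎

### 3.3. The thermal field and the averaged field

For the solution of (1.1), define the arrays

$$v=\phi(X),\qquad y=\int_0^\cdot Jv\,dt+\sigma B,\qquad\bar v=\mathbb Ev,\qquad\bar y=\int_0^\cdot J\bar v\,dt.$$

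Under a limit law, $X$ is driven by $y$ from $(0,x)$ with the drift

$$F_t(u,\cdot)=f+\mathbf E[G(u,U)\,b(\cdot,X_t)]. \tag{3.10}$$

By Proposition 2.1, $\|X_t\|_*\le C$ and $\|v_t-v_{t'}\|_*\le C|t-t'|^{1/2}$. So the drifts and kernels below are equicontinuous, uniformly over limit laws and time shifts. We extract locally uniformly convergent subsequences from them without further comment.

We shall reveal part of the noise. For a piecewise continuous function $0\le\eta_t\le\sigma_0$, write $\sigma\,dB=\eta\,dB'+\sqrt{\sigma^2-\eta^2}\,dB''$ with $B',B''$ independent, and put

$$v'=\mathbb E[v\mid B'],\qquad y'=\int_0^\cdot Jv'\,dt+\int_0^\cdot\eta\,dB'.$$

Let $\mathcal G$ be generated, under $\mathbf P$, by $U$ and the deterministic arrays in use. These include $x$, $\bar v$, $\bar y$ and $\mathbb E\psi(X_t)$.

**Proposition 3.3.** *Under every limit law, the hypotheses of Proposition 3.1 hold with $a=\bar y$, $w'=y'-\bar y$ and $w''=y-y'$. The conditional expectations there are the limits of the arrays $v'$ and $\bar v$. In particular, given $\mathcal G$,*

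$$y-\bar y\sim N\big(\langle v-\bar v\rangle_U+\sigma^2\mathcal I\big). \tag{3.11}$$

*Proof.* Fix $T$ and a bounded $B'$-measurable array $Z_0$. We first show that on $[0,T]$, given $(U,Z_0)$,

$$w''\sim N\big(\langle v-v'\rangle_U+(\sigma^2-\eta^2)\mathcal I\big). \tag{3.12}$$

Let $X^1,X^2,\dots$ be copies of the system with the same $J$, $x$, $B'$ and independent $B''$. Put $\tilde y^l=y^l-\int\eta\,dB'$. Let $Z$ consist of $Z_0$ and of truncations of $x$ and of the values of $\int\eta\,dB'$ on a grid. Put $\zeta=Z/\theta+\xi$.

The coordinates of $\theta\zeta$ give an approximate starting point and a polygonal approximation of $\int\eta\,dB'$. Let $\hat v^l$ be $\phi$ of the solution driven from that point by $\tilde y^l$ plus that polygon. It is a continuous non-anticipating function of $(u,\zeta,\tilde y^l)$. Given $\varepsilon>0$, we can choose the grid, the truncation and $\theta\le\varepsilon$ so that $\sup_{t\le T}\|v^l_t-\hat v^l_t\|_*^2\le\varepsilon$.

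Apply Proposition 3.2 to $kj$ copies, with $B'$ included in $\mathcal F_0$. This gives

$$H\big(\mathrm{Law}(U,\zeta,\tilde y^1,\dots,\tilde y^{kj})\mid Q\big)\le C(Z,\theta)+C_T\,kj\,\varepsilon.$$

Split the copies into $k$ blocks of size $j$. In each block form the *contrast*: the first path minus the average of the block. Under $Q$ and given $U$, the paths are exchangeable, Gaussian and independent of $\zeta$. So the $k$ contrasts are uncorrelated, hence independent, and identically distributed.

Relative entropy is superadditive with respect to product measures, and the blocks are exchangeable under $\mathbf P$. Hence the mean relative entropy of the conditional law of one contrast given $(U,\zeta)$ is at most $C(Z,\theta)/k+C_Tj\varepsilon$. Let $k\to\infty$ and then $\varepsilon\to0$, using Pinsker's inequality. We find that, given $(U,Z_0)$, a contrast is centered Gaussian with $1-1/j$ times the covariance in (3.12). As $j\to\infty$ the first contrast tends to $w''$ in $\|\cdot\|_*$, by the law of large numbers given $B'$. This proves (3.12).

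Since $Z_0$ is arbitrary, (3.12) holds given $(\mathcal G,y',v')$. The case $\eta=0$ is (3.11). At finite $n$ the array $v-v'$ is orthogonal to all $B'$-measurable arrays, so $v'=\mathbf E[v\mid\mathcal G,y',v']$. As $v$ is a function of $(U,x,y'+w'')$, it follows that $v'=\mathbf E[v\mid\mathcal G,w']$. In the same way $\bar v=\mathbf E[v\mid\mathcal G]$.

Finally, $y-\bar y=w'+w''$ with summands independent given $\mathcal G$. Dividing the characteristic functions in (3.11) and (3.12), and using (3.1), gives $w'\sim N(\langle v'-\bar v\rangle_U+\eta^2\mathcal I)$. ∎

For a restart time $s$ we now choose

$$\eta_t=\sigma_0\,e^{-c_1(t-s)/4}\,\mathbf 1_{t\ge s}.$$

Then $y'=\bar y$ on $[0,s]$. By Propositions 3.1 and 3.3, $\|v'_t-\bar v_t\|_*\le Ce^{-c(t-s)}$. Consequently, for $t\ge s$ and $0\le r\le L$,

$$\|(y'_{t+r}-y'_t)-(\bar y_{t+r}-\bar y_t)\|_*\le C_Le^{-c(t-s)}. \tag{3.13}$$

**Proposition 3.4.** *For every $\varepsilon>0$ there exist $\ell,\theta>0$ with the following property. For every limit law and $s\ge\ell$ there is a bounded process $\hat v$ on $[s,\infty)$ with $\|\hat v_t-\bar v_t\|_*\le Ce^{-c(t-s)}$ such that*

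$$H_s:=H\big(\mathrm{Law}(U,\,(y'_t-y'_s)_{t\ge s})\mid Q\big)<\infty,$$

*where under $Q$ the path is $N(\langle\hat v\rangle_U+\eta^2\mathcal I)$ given $U$. If moreover, for some $\tau\ge1/\theta$,*

$$\int_{s-\ell}^s\|\bar v_{r+\tau}-\bar v_r\|_*\,dr<\theta, \tag{3.14}$$

*then $H_s\le\varepsilon$.*

*Proof.* Let $Z$ be the vector of increments of $\bar y$ over the cells of a grid in $[s-\ell,s]$, with coordinates truncated at a level $M$. Put $\zeta=Z/\theta_1+\xi$. Let $\hat y$ be the path that is polygonal with increments $\theta_1\zeta$ on $[s-\ell,s]$ and has the increments of $y'$ afterwards. Define $\hat v_t$ as the expectation, over an independent copy of $w''$, of $\phi$ of the solution driven by $\hat y+w''$ from $(s-\ell,0)$. It is a bounded, continuous, non-anticipating function of $(U,\zeta,(y'_r-y'_s)_{r\ge s})$.

By Proposition 3.3, $v'_t$ is the same expectation for the solution driven by $y'+w''$ from $(0,x)$. First replace the state at time $s-\ell$ by $0$, and then replace $y'$ by $\hat y$. Lemma 3.1(i) and Gronwall's inequality give, for $t\ge s$,

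$$\mathbf E|v'_t-\hat v_t|\le Ce^{-c_1(t-s)}\Big(e^{-c_1\ell}+C_\ell\,\mathbf E\sup_{[s-\ell,s]}|\hat y-\bar y|\Big),$$

where both paths are normalized to vanish at $s-\ell$. Since $\|J\bar v_r\|_*\le C$, the bracket is at most any given $\varepsilon_1\in(0,1)$ if we choose $\ell$, then the grid, then $M$ and $\theta_1$. These choices do not depend on $s$ or on the limit law. As $v'$ and $\hat v$ are bounded, $\|v'_t-\hat v_t\|_*^2\le C\varepsilon_1e^{-c_1(t-s)}$.

Apply Proposition 3.2 on $[s,T]$ with $g=Jv'$, and let $T\to\infty$. By the choice of $\eta$, the integral converges, and

$$H\big(\mathrm{Law}(U,\zeta,y')\mid Q\big)\le\frac{\mathbf E|Z|^2}{2\theta_1^2}+C\varepsilon_1. \tag{3.15}$$

Here and in the rest of the proof, $y'$ stands for its increments after time $s$. In particular $H_s<\infty$.

Let $\hat Z$ be a bounded function of $y'$. By the chain rule, the left side of (3.15) is $H_s$ plus the mean entropy of $\mathrm{Law}(\zeta\mid U,y')$ relative to the standard Gaussian law. This mean entropy is at least

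$$\mathbf E\Big[\frac{\zeta\cdot\hat Z}{\theta_1}-\frac{|\hat Z|^2}{2\theta_1^2}\Big]=\frac{\mathbf E|Z|^2-\mathbf E|Z-\hat Z|^2}{2\theta_1^2},$$

where we used that $\xi$ is independent of $y'$. Therefore

$$H_s\le\frac{\mathbf E|Z-\hat Z|^2}{2\theta_1^2}+C\varepsilon_1.$$

Choose $\varepsilon_1$ with $C\varepsilon_1\le\varepsilon/2$. Under (3.14) with $1/\theta\ge\ell$, let $\hat Z$ be the truncated increments of $y'$ over the grid shifted by $\tau$. By (3.13) and (3.14), $\|Z-\hat Z\|_*\le C_\varepsilon(\theta+e^{-c/\theta})$. Hence $H_s\le\varepsilon$ for small $\theta$. ∎

It remains to produce the recurrence (3.14).

**Proposition 3.5.** *Under every limit law, each sequence $t_k\to\infty$ has a subsequence along which $\bar v_{t_k+r}$ converges in $L^2(\mathbf P)$ for every $r\in\mathbb R$. Consequently, for all $\ell,\theta>0$ there are $s\ge\ell$ and $\tau\ge1/\theta$ satisfying (3.14).*

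*Proof.* Pass to a subsequence such that $\bar v_{t_k+r}$ converges weakly in $L^2(\mathbf P)$ to some $e_r$ for every $r$, the shifted drifts converge, and

$$\langle\bar v_{t_k+\cdot}-e\rangle\to\Sigma',\qquad\langle v_{t_k+\cdot}-\bar v_{t_k+\cdot}\rangle\to\Sigma''.$$

Then $\langle\bar v_{t_k+\cdot}\rangle\to\langle e\rangle+\Sigma'$. Take $y'$, $\hat v$ and $Q$ from Proposition 3.4 with $\varepsilon=1$ and $s=\ell$.

We realize $Q$ on a second probability space, with $\sigma$-field $\tilde{\mathcal G}$. It is generated by three independent objects: a uniform variable $\tilde U$, an isonormal Gaussian process $\mathcal W$ on $L^2(\mathbf P)$, and a Brownian motion $\tilde B$. For $\alpha\in L^2(\mathbf P)$ put $\mathcal J\alpha=\mathcal W\big(\sqrt{V(u,U)}\,\alpha\big)\big|_{u=\tilde U}$, coordinatewise. Define

$$\tilde y=\mathcal J\!\int_s^\cdot\hat v\,dt+\int_s^\cdot\eta\,d\tilde B,\qquad a=\mathcal J\!\int_0^\cdot e\,dr,\qquad Y^k=\tilde y_{t_k+\cdot}-\tilde y_{t_k}.$$

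Then $(\tilde U,\tilde y)$ has law $Q$.

Given $\tilde U$, the process $Y^k-a$ is Gaussian, and its covariance tends to that of $N(\Sigma'_{\tilde U})$. By weak convergence, its covariance with any fixed value of $\mathcal W$ or $\tilde B$ tends to zero. So $Y^k-a$ converges stably to a process $w'$ that is $N(\Sigma'_{\tilde U})$ given $\tilde{\mathcal G}$.

Since $H_s<\infty$, the law of $(U,y'-y'_s)$ has a density with respect to $Q$. Reweight the second space by this density, evaluated at $(\tilde U,\tilde y)$. Stable convergence survives an absolutely continuous change of measure, and now $(\tilde U,\tilde y)$ has the law of $(U,y'-y'_s)$. The entropy inequality shows that $\dot a$ still has bounded second moments.

Let $X^\infty$ be driven by $a+w'+w''$ from $-\infty$ with the limiting drift, where $w''\sim N(\Sigma''_{\tilde U}+\sigma^2\mathcal I)$ is conditionally independent of the rest. Put

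$$\alpha=\phi(X^\infty),\qquad\alpha'=\mathbb E[\alpha\mid\tilde{\mathcal G},w'],\qquad\bar\alpha=\mathbb E[\alpha\mid\tilde{\mathcal G}].$$

Let $\Phi_r(\omega)=\phi(\omega_r)$. By (3.11), (3.13) and Lemma 3.2, $\bar v_{t_k+r}$ is approximated in $L^2(\mathbf P)$ by $M^T\Phi_r(U,y'_{t_k+\cdot}-y'_{t_k})$, as $k\to\infty$ and then $T\to\infty$. So $e_r$ is a function of $(U,y'-y'_s)$. Stable convergence identifies the same function of $(\tilde U,\tilde y)$ with $\bar\alpha_r$. Hence $\langle e\rangle=\langle\bar\alpha\rangle$ and $\mathbf E|e_r|^2=\mathbb E|\bar\alpha_r|^2$.

Lemma 3.2 also gives

$$\langle\bar v_{t_k+\cdot}\rangle\to\langle\alpha'\rangle,\qquad\langle v_{t_k+\cdot}\rangle\to\langle\alpha\rangle,\qquad\mathbf E|\bar v_{t_k+r}|^2\to\mathbb E|\alpha'_r|^2.$$

By (3.1), $\Sigma'=\langle\alpha'-\bar\alpha\rangle$ and $\Sigma''=\langle\alpha-\alpha'\rangle$. Proposition 3.1 with $\eta=0$ now gives $\alpha'=\bar\alpha$. Thus $\mathbf E|\bar v_{t_k+r}|^2\to\mathbf E|e_r|^2$, and the weak convergence is strong. For (3.14), take $s=t_k$ and $\tau=t_j-t_k$ with $j\gg k\gg1$. ∎

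### 3.4. Proofs of Theorems 2.1 and 2.2

**Proposition 3.6.** *Let $\mathbf P^j$ be limit laws and $t_j\to\infty$. Along a subsequence, the law of $(U,\ \bar y_{t_j+\cdot}-\bar y_{t_j},\ X_{t_j+\cdot})$ under $\mathbf P^j$ converges to that of a triple $(U,z,X)$ with the following properties. The process $X$ is driven by $z+w$ from $-\infty$ with the drift (3.10). With $v=\phi(X)$ and $\bar v=\mathbb E[v\mid U,z]$,*

$$z\sim N(\langle\bar v\rangle_U)\ \text{ given }U,\qquad w\sim N\big(\langle v-\bar v\rangle_U+\sigma^2\mathcal I\big)\ \text{ given }(U,z).$$

*In particular, $\mathrm{Law}(U,X)\in\mathcal A$.*

*Proof.* Everything except the law of $z$ follows from tightness, (3.11) and Lemma 3.2.

Pass to a subsequence along which the functions $(t,t')\mapsto\mathbf E^j[\bar v_t\cdot\bar v_{t'}]$ converge locally uniformly. Their limit is the corresponding function for some limit law. To see this, pick for each $j$ a far term of the sequence defining $\mathbf P^j$. Choose it so that the first $j$ tests are satisfied up to $1/j$ and this function is approximated up to $1/j$ on $[0,j]^2$. The resulting sequence is regular.

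Fix $\varepsilon>0$ and take $\ell,\theta$ from Proposition 3.4. By Proposition 3.5, the limit law just constructed satisfies (3.14) for some $s,\tau$. The inequality is strict, so every $\mathbf P^j$ with $j$ large satisfies it with the same $s,\tau$. Hence $H_s\le\varepsilon$ for these $j$. By Pinsker's inequality, the law of $(U,y'-y'_s)$ is within $\sqrt\varepsilon$ of $Q$ in total variation.

Near time $t_j$, the increments of $y'$ and $\bar y$ differ by $o(1)$, and so do $\langle\hat v\rangle$ and $\langle\bar v\rangle$, while $\eta\to0$. These estimates are uniform in $j$. So the law of $(U,z)$ is within $\sqrt\varepsilon$ of the asserted one, and $\varepsilon$ is arbitrary.

Finally, $z+w\sim N(\langle v\rangle_U+\sigma^2\mathcal I)$ by (3.1), which is (1.2)–(1.3). ∎

*Proof of Theorem 2.1.* Work with the radius $R'$ of Proposition 2.1. We claim that for every sufficiently large $T$, w.e.h.p.,

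$$\sup_{\|x\|\le R'}\Big[W_1\big(\mathbb E_x\nu^n_{T,L},\mathcal A_L\big)+\mathbb E_xW_1\big(\nu^n_{T,L},\mathbb E_x\nu^n_{T,L}\big)\Big]\le\frac\varepsilon2. \tag{3.16}$$

Suppose that this fails for times $t_j\to\infty$. For each $j$, (3.8) gives a regular sequence and initial states that violate (3.16). Let $\mathbf P^j$ be a corresponding limit law. The empirical measures converge in probability and have bounded second moments. So the second term in (3.16) tends to zero, and

$$W_1\big(\mathrm{Law}_{\mathbf P^j}(U,X_{t_j+\cdot}),\mathcal A_L\big)\ge\varepsilon/2.$$

This contradicts Proposition 3.6. The claim follows, and with it the last assertion of the theorem.

Fix $T_0$ such that the claim holds for all $T\ge T_0$. By Gronwall's inequality, $W_1(\nu^n_{T_0,L},\mathcal A_L)$ is a Lipschitz function of $B$ in the Cameron–Martin norm, with constant $C(T_0,L)/\sqrt n$. By (3.16) its mean is at most $\varepsilon/2$. Gaussian concentration gives

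$$\sup_{\|x\|\le R'}\mathbb P_x\big(W_1(\nu^n_{T_0,L},\mathcal A_L)>\varepsilon\big)\le e^{-cn}.$$

For $t\ge T_0$ and $\|x\|\le R$, apply the Markov property at time $t-T_0$ and Proposition 2.1. The probability in (2.1) is then at most $e^{-n}+e^{-cn}$. ∎

*Proof of Theorem 2.2.* Two copies of (1.1) with the same $J$ and independent noises form a system of the same type in dimension $2d$. Suppose that the theorem fails for $\varepsilon_0=1/j$, $L=j$ and some $T=t_j\ge j$, for every $j$.

Apply (3.8), Proposition 3.6 and Lemma 3.2 to the doubled system. We obtain a triple $(U,(z^1,z^2),(X^1,X^2))$ such that $(U,X^1)$ and $(U,X^2)$ have the same law, while

$$\mathbb E\big|\mathbb E[\psi(X^1_0)-\psi(X^2_0)\mid U,z^1,z^2]\big|^2\ge\varepsilon^2. \tag{3.17}$$

The two copies have the same drift and the same total kernel $D=\langle\phi(X^i)\rangle$. Put $q^i=\langle\bar v^i\rangle$. We show that $q^1=q^2$ and $z^1=z^2$. The conditional laws of $X^1$ and $X^2$ then agree, which contradicts (3.17).

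For a kernel $q\preceq D$, let $Y$ be driven by $a+w$ from $-\infty$, where $a\sim N(q_U)$ and $w\sim N(D_U-q_U+\sigma^2\mathcal I)$ are independent given $U$. Define

$$\mathcal N(q)=\big\langle\mathbb E[\phi(Y)\mid U,a]\big\rangle.$$

By (3.1), $\mathcal N$ is increasing for $\preceq$, and by Proposition 3.6, $\mathcal N(q^i)=q^i$.

Let $q_0=0$ and $q_{k+1}=\mathcal N(q_k)$. This sequence increases to a kernel $q_\infty\preceq q^i$. Realizing the paths $a$ as partial sums of independent Gaussian processes, martingale convergence gives $\mathcal N(q_\infty)=q_\infty$. So Proposition 3.1 applies with $a\sim N(q_{\infty,U})$, $\Sigma'=q^i-q_\infty$, $\Sigma''=D-q^i$ and $\eta=0$. It gives $q^1=q^2=q_\infty$.

Let $\mathbf q=\langle(\bar v^1,\bar v^2)\rangle$, which is the covariance kernel of $(\dot z^1,\dot z^2)$. We claim that for all $k$,

$$\mathbf q\succeq\begin{pmatrix}q_k&q_k\\q_k&q_k\end{pmatrix}.$$

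This is clear for $k=0$. If it holds for $k$, then $(z^1,z^2)$ is $(a,a)$ plus an independent Gaussian remainder, with $a\sim N(q_{k,U})$. The processes $\mathbb E[\bar v^i\mid U,a]$, $i=1,2$, coincide and have kernel $\mathcal N(q_k)$. By (3.1), the claim holds for $k+1$.

Let $k\to\infty$. The difference of the two sides is then a kernel with vanishing diagonal blocks, so it is zero. Hence $z^1=z^2$. ∎

## Appendix A. Proofs of results in Section 3.1

*Proof of Lemma 3.1.* (i) Every drift is $K$-Lipschitz in $x$. For some $r_0$, it also satisfies $(x-x')\cdot(F(x)-F(x'))\le-\frac{c_0}2|x-x'|^2$ whenever $|x-x'|\ge r_0$.

Up to time $t$, reflect the increments of $B$ in the hyperplane orthogonal to $X-X'$ until the solutions meet. The path $z$ cancels in the difference. Before the meeting time, $r=|X-X'|$ satisfies $dr\le\kappa(r)\,dt+2\sigma_0\,d\beta$ for a Brownian motion $\beta$, where $\kappa(r)=Kr$ for $r<r_0$ and $\kappa(r)=-c_0r/2$ otherwise.

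Define $\rho(0)=0$ and $\rho'(r)=\exp(-A(r\wedge r_0)^2)$ with $A=(K+1)/(4\sigma_0^2)$. Then $\rho(r)$ is comparable to $r$, and

$$2\sigma_0^2\rho''+\kappa\rho'\le-\min(1,c_0/2)\,r\rho'\le-c_1\rho.$$

Itô's formula gives $\mathbb E|X_t-X'_t|\le Ce^{-c_1(t-s)}|x-x'|$. After time $t$, use the same noise for both solutions and apply Gronwall's inequality.

(ii) Let $dY=-Y\,dt+dz+\sigma_0\,dB$ with $Y_s=0$. Then $Y$ has bounded second moments. Moreover $\frac d{dt}|X-Y|^2\le-c|X-Y|^2+C(1+|Y|^2)$, which gives the moment bound.

A solution started before time $s$ is therefore at bounded mean distance from $0$ at time $s$. By (i), its conditional law on $[-L,L]$ is at mean $W_1$-distance $O(e^{-c_1|s|})$ from that of the solution started at $(s,0)$. So the conditional laws converge. ∎

*Proof of Lemma 3.2.* By Lemma 3.1(i), replacing $X^k$ by the solution started from $(-T,0)$ changes the conditional expectation by $O(e^{-c_1T})$ in $L^1$, uniformly in $k$.

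For fixed $T$, the solution is a continuous function of the drift, the label and the driving path. The laws of $w^k$ on $[-T,L]$ converge weakly, uniformly in the label, since they are tight and their covariances converge. So the conditional expectation converges to $M^T\Phi(u,z)$, uniformly for $(u,z)$ in compact sets. The paths $z^k$ are tight, which proves the first assertion. The second follows by letting $k\to\infty$ and then $T\to\infty$. ∎

## Appendix B. The annealed estimate

*Proof of Lemma 3.3.* Let $g$ be the Gaussian density on $\mathbb R^D$ with covariance $\operatorname{diag}(s_k^2)$. The recursion (3.7) is triangular. So, given $J$, the vector $y$ has density $\prod_ig\big(y_i-\sum_jJ_{ij}v_j\big)$, where $v_j\in\mathbb R^D$ is a bounded function of $(u_j,y_j)$. The rows of $J$ are independent. Hence the density averaged over $J$ is $\prod_i\varrho_i^v(y_i)$, where

$$\varrho_i^v(z)=\mathbb E\,g\Big(z-\sum_jJ_{ij}v_j\Big)$$

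and $v$ is held fixed in the expectation.

The third derivatives of $g$ are bounded and $\sum_j\mathbb E|J_{ij}v_j|^3\le Cn^{-1/2}$. By Lindeberg's replacement argument, $\varrho_i^v$ differs from the density of $Q^{\pi^n}_{u_i}$ by at most $Cn^{-1/2}$, uniformly in $z$, $i$ and $v$. Sub-Gaussianity also gives $\varrho_i^v(z)\le Ce^{-c|z|^2}$.

The functions $u\mapsto\frac1n\sum_jV(u,u_j)v_jv_j^{\mathsf T}$ form a bounded equicontinuous family. Cover this family by finitely many balls of radius $\varepsilon$ with centers in the family. Fix one ball, with center $\Sigma$, and let $g_u$ be the Gaussian density with covariance $\Sigma_u+\operatorname{diag}(s_k^2)$. For all $y$ whose function lies in this ball,

$$\varrho_i^v(z)\le\bar\varrho_i(z):=g_{u_i}(z)+C\min\big(\varepsilon+n^{-1/2},\,e^{-c|z|^2}\big),$$

$$\int e^{\Phi(u,\cdot)}dQ^{\pi^n}_u\ge(1-C\varepsilon)\int e^{\Phi(u,\cdot)}g_u.$$

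The functions $\bar\varrho_i$ do not depend on $y$. So this ball contributes to $\mathbb Ee^{n\Lambda(\pi^n)}$ at most

$$\prod_{i=1}^n\frac{\int e^{\Phi(u_i,\cdot)}\,\bar\varrho_i}{(1-C\varepsilon)\int e^{\Phi(u_i,\cdot)}\,g_{u_i}}.$$

By dominated convergence, the factors tend to $1$ uniformly in $i$ as $n\to\infty$ and then $\varepsilon\to0$. The number of balls does not depend on $n$, and the lemma follows. ∎

## References

1. M. Arnese and K. Hu, Quantitative propagation of chaos and universality for asymmetric Langevin spin glass dynamics, arXiv:2604.05234.
2. E. Bayraktar, S. Chakraborty and R. Wu, Graphon mean field systems, *Ann. Appl. Probab.* 33 (2023).
3. E. Bayraktar and D. Kim, Concentration of measure for graphon particle system, arXiv:2205.04951.
4. E. Bayraktar and R. Wu, Stationarity and uniform in time convergence for the graphon particle system, *Stochastic Process. Appl.* 150 (2022).
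5. E. Bayraktar and R. Wu, Graphon particle system: Uniform-in-time concentration bounds, arXiv:2105.11040.
6. G. Ben Arous, Y. V. Fyodorov and B. A. Khoruzhenko, Counting equilibria of large complex systems by instability index, *Proc. Natl. Acad. Sci. USA* 118 (2021).
7. G. Ben Arous and A. Guionnet, Large deviations for Langevin spin glass dynamics, *Probab. Theory Related Fields* 102 (1995).
8. F. Bolley, A. Guillin and C. Villani, Quantitative concentration inequalities for empirical measures on non-compact spaces, *Probab. Theory Related Fields* 137 (2007).
9. E. Bolthausen, An iterative construction of solutions of the TAP equations for the Sherrington–Kirkpatrick model, *Comm. Math. Phys.* 325 (2014).
10. T. Cabana and J. Touboul, Large deviations for randomly connected neural networks: I. Spatially extended systems, arXiv:1510.06957.
11. D. G. Clark, Linear equivalence of nonlinear recurrent neural networks, arXiv:2604.23489.
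12. A. Crisanti and H. Sompolinsky, Dynamics of spin systems with randomly asymmetric bonds: Langevin dynamics and a spherical model, *Phys. Rev. A* 36 (1987).
13. R. Datko, Uniform asymptotic stability of evolutionary processes in a Banach space, *SIAM J. Math. Anal.* 3 (1972).
14. A. Dembo, E. Lubetzky and O. Zeitouni, Universality for Langevin-like spin glass dynamics, *Ann. Appl. Probab.* 31 (2021).
15. A. Eberle, Reflection couplings and contraction rates for diffusions, *Probab. Theory Related Fields* 166 (2016).
16. A. Guionnet, Averaged and quenched propagation of chaos for spin glass dynamics, *Probab. Theory Related Fields* 109 (1997).
17. Q. Han, Long-time dynamics and universality of nonconvex gradient descent, arXiv:2509.11426.
18. J. A. Hertz, G. Grinstein and S. A. Solla, Memory networks with asymmetric bonds, *AIP Conf. Proc.* 151 (1986).
19. J. Schuecker, S. Goedeke and M. Helias, Optimal sequence memory in driven random networks, arXiv:1603.01880.
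20. H. Sompolinsky, A. Crisanti and H.-J. Sommers, Chaos in random neural networks, *Phys. Rev. Lett.* 61 (1988).
21. M. Stern, H. Sompolinsky and L. F. Abbott, Dynamics of random neural networks with bistable units, *Phys. Rev. E* 90 (2014).
22. R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.
23. G. Wainrib and J. Touboul, Topological and dynamical complexity of random neural networks, *Phys. Rev. Lett.* 110 (2013).
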